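# Equidistribution of random degeneracy sets by random pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Coman, Liu and Marinescu proved that the degeneracy sets of random sections of $L^p\otimes E$ equidistribute almost surely, with speed $\log p/p$. Their proof rests on the Dinh–Sibony theory of meromorphic transforms. We give a short direct proof: join the random sections to an independent copy by a pencil, apply the Poincaré–Lelong formula to the pencil parameter, and use Jensen's inequality. This gives a stronger estimate, with explicit constants that do not depend on the dimension of the space of sections. We also give a short derivation of their companion theorem, the expansion of the Grassmannian Chern forms.

## 1. Introduction

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. Let $(L,h^L)$ be a positive line bundle with Kähler form $\omega_L=c_1(L,h^L)$, and let $(E,h^E)$ be a Hermitian holomorphic vector bundle of rank $r\le n$. Give $V_p=H^0(X,L^p\otimes E)$ the $L^2$ inner product defined by these metrics and by $\omega^n/n!$.

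For $1\le k\le r$, put $q=r+1-k$. The degeneracy set of $\mathbf s=(s_1,\dots,s_k)$ is
$$D_k(\mathbf s)=\{x\in X:\ s_1(x)\wedge\dots\wedge s_k(x)=0\}.$$
For generic $\mathbf s$ it has codimension $q$, and $[D_k(\mathbf s)]$ denotes its current of integration, of bidegree $(q,q)$. Let $\Upsilon_{p,k}$ be the product of the Fubini–Study probability measures on $(\mathbb PV_p)^k$.

**Theorem A** ([2, Theorem 1.2]). *There are $C>0$ and $p_0$ with the following property. For $1\le k\le r$, $\gamma>1$ and $p>p_0$, there is a set $\mathcal E_{p,k}(\gamma)\subset(\mathbb PV_p)^k$ of measure at most $Cp^{-\gamma}$ such that*
$$\Big|\Big\langle \frac1{p^{q}}[D_k(\mathbf s)]-\binom r{k-1}\omega_L^{q},\ \phi\Big\rangle\Big|\le C\gamma\,\frac{\log p}{p}\,\|\phi\|_{C^2}\tag{1}$$
*for all $\mathbf s\notin\mathcal E_{p,k}(\gamma)$ and all $(n-q,n-q)$-forms $\phi$ of class $C^2$. For $\prod_p\Upsilon_{p,k}$-almost every sequence $(\mathbf s_p)$, estimate (1) holds for all large $p$. Hence $p^{-q}[D_k(\mathbf s_p)]\to\binom r{k-1}\omega_L^q$ weakly, almost surely.*

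In [2], $\omega$ is assumed Kähler in this theorem; we do not need that assumption.

### Previous results

Shiffman and Zelditch [8] proved almost sure equidistribution for random divisors. Dinh and Sibony [4] treated common zeros of several sections of $L^p$, with a speed of convergence. For independent sections of line bundles there are also proofs by variance estimates; see [3] and its references. Bayraktar, Coman, Liu and Marinescu proved Theorem A for $k=1$ in [1] and for all $k$ in [2]. For $k=r$, the paper [2] also contains a variance proof of almost sure convergence, which does not give (1).

To my knowledge, [2] contains the only previous proof of the full theorem. Besides the Bergman kernel asymptotics, it uses:

1. the construction of meromorphic transforms from $X$ to $(\mathbb PV_p)^k$, with irreducible graphs and surjective projections;
2. the computation of their intermediate degrees from the cohomology classes of degeneracy loci;
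3. estimates for quasi-plurisubharmonic functions on $(\mathbb P^N)^k$ as $N\to\infty$;
4. the Dinh–Sibony equidistribution theorem;
5. the formula for the mean of $[D_k(\mathbf s)]$ from [1].

### What is new

We replace items 1–4 by the pencil argument of Section 3. The mean formula that we need is proved directly in Section 2. The outcome is the following non-asymptotic inequality.

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Given a Kähler form $\kappa$ and a $(j,j)$-form $\chi$, let $\|\chi\|$ be the least constant such that $|\chi|\le\|\chi\|\,\kappa^j$ on every complex tangent $j$-plane.

**Theorem B.** *Let $(X,\kappa)$ be a compact Kähler manifold of dimension $n$. Let $F$ be a holomorphic vector bundle of rank $r\le n$, generated at every point by a space $V\subset H^0(X,F)$. Fix any inner product on $V$, and let $h$ be the quotient metric on $F$. For $1\le k\le r$ and $q=r+1-k$, put*
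$$M=k\int_X c_{q-1}(F,h)\wedge\kappa^{\,n-q+1}.$$
*Let $s_1,\dots,s_k$ be independent standard Gaussian elements of $V$, and let $\lambda>0$. With probability at least $1-3e^{-\lambda}$,*
$$\big|\langle [D_k(\mathbf s)]-c_q(F,h),\ \phi\rangle\big|\le 2\lambda M\,\|dd^c\phi\|$$
*simultaneously for all $(n-q,n-q)$-forms $\phi$ of class $C^2$.*

The proof uses Sard's and Fubini's theorems, Wick's formula for Gaussian moments, the Poincaré–Lelong formula for a meromorphic function, and Jensen's inequality. Theorem A follows by inserting the leading term of the classical Bergman kernel expansion. In fact we obtain the sharper bound (10), in which the error is $O(1/p)$ in probability, with no logarithm. Section 6 proves the other main result of [2], the full expansion of the Chern forms. No result of [1], [2] or [4] is used.

Several ideas are borrowed. Comparing a Gaussian vector with an independent copy and applying Jensen's inequality is the Maurey–Pisier method [9]; here a complex pencil replaces their real rotation. That the mass swept out by a pencil controls the error is an idea of [4], and this mass is computed in [2, §3]. The passage to $X\times\mathbb P^{k-1}$ in Section 4 is the classical resolution of a determinantal locus [5, Chapter 14].

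### Two algebraic identities

For a Hermitian metric $h$ with Chern curvature $R^h$, write $\Theta(h)=\frac i{2\pi}R^h$. The Chern forms are defined by $\det(I+\Theta)=\sum_jc_j(\Theta)$. In rank $r$, expanding the determinant gives, for any $2$-form $\theta$,
$$c_m(\Theta+\theta I)=\sum_{j=0}^m\binom{r-j}{m-j}\,c_j(\Theta)\wedge\theta^{m-j}.\tag{2}$$
If $A$ is a linear surjection between Hermitian spaces, the quotient norm on its target is given by
$$\min\{|w|^2:\ Aw=v\}=\langle (AA^*)^{-1}v,v\rangle.\tag{3}$$

## 2. The mean of a zero set

A *system* $(Y,G,W)$ consists of a compact complex manifold $Y$ of dimension $d+r$ with $d\ge0$, a holomorphic vector bundle $G$ of rank $r$, and a Hermitian space $W\subset H^0(Y,G)$ that generates every fibre. We give $G$ the quotient metric and write $c_j(G)$ for its Chern forms. The standard Gaussian law on $W\simeq\mathbb C^N$ is the volume form
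$$\mu=e^{-|z|^2}\bigwedge_{j=1}^N\frac i{2\pi}\,dz_j\wedge d\bar z_j.$$
If $\sigma\in W$ is transverse to the zero section, its zero set $Z(\sigma)$ is a compact complex manifold of dimension $d$, possibly empty.

The following lemma is known. It is due to J. Sun (see [2, §3]), and it is also the holomorphic case of a formula of Nicolaescu and Savale [7]. Like them, we use a double fibration.

**Lemma 1.** *Almost every $\sigma\in W$ is transverse to the zero section. For every continuous $(d,d)$-form $\psi$ on $Y$,*
$$\mathbb E\int_{Z(\sigma)}\psi=\int_Yc_r(G)\wedge\psi.$$

*Proof.* The set $\Gamma=\{(y,\sigma):\sigma(y)=0\}$ is a vector bundle over $Y$. The projection $\rho:\Gamma\to W$ has fibres $Z(\sigma)$.

Fix $y_0\in Y$, and choose an orthonormal basis of $W$ whose last $N-r$ elements vanish at $y_0$. The first $r$ elements form a frame of $G$ near $y_0$. In this frame, the section with coordinates $(\xi,\eta)\in\mathbb C^r\times\mathbb C^{N-r}$ is
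$$\sigma(y)=\xi+g(y)\eta,$$
where $g$ is a holomorphic matrix with $g(y_0)=0$. By (3), the metric of $G$ has matrix $H=(I+gg^*)^{-1}$. Its curvature at $y_0$ is therefore
$$\bar\partial(H^{-1}\partial H)=dg\wedge dg^*.\tag{4}$$

The pair $(y,\eta)$ gives coordinates on $\Gamma$, in which $\rho(y,\eta)=(-g(y)\eta,\eta)$. So the regular values of $\rho$ are exactly the transverse sections, and Sard's theorem gives the first assertion.

The form $\rho^*\mu$ vanishes at the critical points of $\rho$, and it has Gaussian decay in $\eta$. Fubini's theorem thus gives
$$\mathbb E\int_{Z(\sigma)}\psi=\int_\Gamma\rho^*\mu\wedge\psi,$$
with absolute convergence. It remains to show that the integral of $\rho^*\mu$ along the fibres of $\Gamma\to Y$ is $c_r(G)$.

Over $y_0$ we have $\xi=0$ and $d\xi_j=-\zeta_j$, where $\zeta_j=\sum_a\eta_a\,dg_{ja}$. Hence the fibre integral at $y_0$ is
$$\Big(\frac i{2\pi}\Big)^r\,\mathbb E\bigwedge_{j=1}^r\zeta_j\wedge\bar\zeta_j,$$
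with $\eta$ standard Gaussian. Wick's formula reads
$$\mathbb E\prod_{j=1}^r\eta_{a_j}\bar\eta_{b_j}=\sum_{\tau\in S_r}\prod_{j=1}^r\delta_{a_j,\,b_{\tau(j)}}.$$
Permuting the one-forms $\bar\zeta_j$ by $\tau$ produces the sign of $\tau$, so
$$\mathbb E\bigwedge_{j}\zeta_j\wedge\bar\zeta_j=\sum_{\tau\in S_r}\operatorname{sgn}(\tau)\bigwedge_j\sum_a dg_{ja}\wedge d\bar g_{\tau(j)a}=\det(dg\wedge dg^*).$$
By (4), the fibre integral at $y_0$ is $c_r(G)$. ∎

**Twisting.** For $\ell\ge1$, a tuple $(\sigma_1,\dots,\sigma_\ell)\in W^\ell$ defines a section $\sum_ja_j\sigma_j(y)$ of $G(1):=G\boxtimes\mathcal O(1)$ over $Y\times\mathbb P^{\ell-1}$, where $a$ denotes homogeneous coordinates. This gives a new system
$$(Y\times\mathbb P^{\ell-1},\ G(1),\ W^\ell).$$
Its Gaussian element is a tuple of independent Gaussian elements of $W$.

For $|a|=1$, the map $A:W^\ell\to W$, $(\sigma_j)\mapsto\sum a_j\sigma_j$, satisfies $AA^*=I$. So the quotient metric of $G(1)$ is the product of the metric of $G$ and the Fubini–Study metric. Let $\theta$ be the Fubini–Study form, normalized by $\int_{\mathbb P^{\ell-1}}\theta^{\ell-1}=1$. Then (2) gives
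$$c_r(G(1))=\sum_{j=0}^r c_{r-j}(G)\wedge\theta^j,\qquad c_{r-1}(G(1))=\sum_{j=1}^r j\,c_{r-j}(G)\wedge\theta^{j-1}.\tag{5}$$

## 3. The pencil argument

Let $\sigma,\sigma'$ be independent Gaussian elements of $W$, and let
$$\Sigma=\{(y,[a_1:a_2])\in Y\times\mathbb P^1:\ a_1\sigma(y)+a_2\sigma'(y)=0\},\qquad t=a_2/a_1.$$
This is the random zero set of the twisted system with $\ell=2$. Forms on $Y$ are pulled back to $\Sigma$ without change of notation.

**Lemma 2.** *Almost surely, for all $(d,d)$-forms $\psi$ of class $C^2$ on $Y$,*
$$\int_{Z(\sigma)}\psi-\int_{Z(\sigma')}\psi=\int_\Sigma\log|t|^2\;dd^c\psi.\tag{6}$$
*In particular, if $\psi$ is closed, then $\int_{Z(\sigma)}\psi$ equals its mean almost surely.*

*Proof.* By Lemma 1, almost surely $\sigma$ and $\sigma'$ are transverse and $\Sigma$ is a compact manifold of dimension $d+1$. At a point of $\Sigma$ with $t=0$, the tangent space is $\{(v,\dot t):d\sigma(v)+\dot t\,\sigma'(y)=0\}$. Since $d\sigma$ is onto, it contains a vector with $\dot t=1$. So the meromorphic function $t$ on $\Sigma$ vanishes exactly along $Z(\sigma)\times\{0\}$, and to first order. By symmetry, its poles are simple and form $Z(\sigma')\times\{\infty\}$. Thus (6) is the Poincaré–Lelong formula for $t$.

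If $\psi$ is closed, then $dd^c\psi=0$, and averaging (6) over $\sigma'$ gives the last assertion. ∎

**Proposition 3.** *Let $(Y,G,W)$ be a system, and let $f:Y\to X$ be a holomorphic map to a compact Kähler manifold $(X,\kappa)$ of dimension greater than $d$. Put*
$$\Omega=f^*\kappa^{d+1},\qquad M=\int_Yc_{r-1}(G)\wedge\Omega.$$
*For $\lambda>0$, with probability at least $1-3e^{-\lambda}$,*
$$\Big|\int_{Z(\sigma)}f^*\phi-\int_Yc_r(G)\wedge f^*\phi\Big|\le2\lambda M\,\|dd^c\phi\|$$
*simultaneously for all $(d,d)$-forms $\phi$ of class $C^2$ on $X$.*

*Proof.* The form $\Omega$ restricts to a nonnegative measure on $\Sigma$, and $|f^*dd^c\phi|\le\|dd^c\phi\|\,\Omega$ there. Let $\mathbb E'$ denote expectation over $\sigma'$, and put
$$U(\sigma)=\mathbb E'\int_\Sigma\big|\log|t|\big|\;\Omega.$$
Take $\psi=f^*\phi$ in (6) and average over $\sigma'$ using Lemma 1. For almost every $\sigma$ and all $\phi$, we get
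$$\Big|\int_{Z(\sigma)}f^*\phi-\int_Yc_r(G)\wedge f^*\phi\Big|\le2\,U(\sigma)\,\|dd^c\phi\|.$$
The variable $U$ does not depend on $\phi$. It suffices to show that $U>\lambda M$ has probability at most $3e^{-\lambda}$.

Apply Lemma 1 to the twisted system with $\ell=2$. By (5), for every continuous function $u$ on $\mathbb P^1$,
$$\mathbb E\int_\Sigma u(t)\,\Omega=\int_{Y\times\mathbb P^1}u(t)\,\big(c_r(G)+c_{r-1}(G)\wedge\theta\big)\wedge\Omega=M\int_{\mathbb P^1}u\,\theta.\tag{7}$$
Here $c_r(G)\wedge\Omega=0$, because its degree exceeds the real dimension of $Y$. By monotone convergence, (7) also holds for $u=\max(|t|,|t|^{-1})$.

Since $\Omega$ is closed, the last assertion of Lemma 2, applied to the twisted system, gives $\int_\Sigma\Omega=M$ almost surely. If $M=0$, then $U=0$ almost surely and we are done. Otherwise $\Omega/M$ is a probability measure on $\Sigma$. Jensen's inequality, first for $\mathbb E'$ and then for $\Omega/M$, and (7) give
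$$\mathbb E\,e^{U/M}\le\mathbb E\int_\Sigma\max(|t|,|t|^{-1})\,\frac\Omega M=\int_{\mathbb P^1}\max(|t|,|t|^{-1})\,\theta=4\int_0^1\frac{dx}{(1+x^2)^2}=1+\frac\pi2<3.$$
Markov's inequality finishes the proof. ∎

## 4. Proof of Theorem B

Apply Proposition 3 to
$$(Y,G,W)=(X\times\mathbb P^{k-1},\ F(1),\ V^k),$$
with $f$ the projection to $X$. Here $d=n+k-1-r=n-q$. By (5), integration along $\mathbb P^{k-1}$ gives
$$f_*c_r(F(1))=c_q(F,h),\qquad f_*c_{r-1}(F(1))=k\,c_{q-1}(F,h).$$
So the mean and the constant $M$ in Proposition 3 are those of Theorem B.

The random zero set is
$$Z=\Big\{(x,[a]):\ \sum_ja_js_j(x)=0\Big\}.$$
It is almost surely a manifold of dimension $d$, and $f(Z)=D:=D_k(\mathbf s)$. It remains to check that $\int_Zf^*\phi=\int_D\phi$.

The fibre of $Z$ over $x$ is the projective space of linear relations among $s_1(x),\dots,s_k(x)$. Let $S\subset D$ be the analytic set where these vectors have rank at most $k-2$.

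Over $D\setminus S$ the relation is unique up to scale, and it depends holomorphically on $x$ by Cramer's rule. So $f:Z\setminus f^{-1}(S)\to D\setminus S$ is biholomorphic.

Over $S$ the fibres have positive dimension. Hence $\dim S<d$, and the top-degree form $f^*\phi|_Z$ vanishes at every point above $S$. Thus $S$ contributes to neither integral, and the two integrals agree. ∎

## 5. Proof of Theorem A

Put $b_0=\omega_L^n/\omega^n$ and $h'=b_0^{-1}h^E$. The inner product on $V_p$ is unchanged if $(\omega,h^E)$ is replaced by $(\omega_L,h')$; this standard reduction is used in [6, §4.1]. Let $\mathrm{ev}_x:V_p\to(L^p\otimes E)_x$ be evaluation at $x$. Taking adjoints for the metric $(h^L)^p\otimes h'$, define the normalized Bergman kernel
$$B_p(x)=p^{-n}\,\mathrm{ev}_x\,\mathrm{ev}_x^*\in\operatorname{End}(E_x).$$
We quote the following classical theorem, which is also the analytic input of [2]. It goes back to work of Tian, Catlin, Zelditch, Lu and Wang.

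**Bergman kernel expansion** ([6, Theorems 4.1.1–4.1.3]). *In every $C^m$ norm there is an asymptotic expansion*
$$B_p\sim I+\sum_{j\ge1}p^{-j}\beta_j,\qquad \beta_1=\frac{r_L^X}{8\pi}\,I+\Lambda\,\Theta(h').\tag{8}$$
*Here $r^X_L$ is the scalar curvature of $\omega_L$, and $\Lambda$ is contraction with $\omega_L$, normalized by $\Lambda\omega_L=n$. Each $\beta_j$ is a universal polynomial in the curvatures of $\omega_L$ and $h'$ and their covariant derivatives, contracted using $\omega_L$.*

For Theorem A we need only that $B_p\to I$ in $C^2$.

For large $p$, the endomorphism $B_p$ is invertible, so $V_p$ generates $L^p\otimes E$. By (3), the quotient metric is
$$h_p=p^{-n}(h^L)^p\otimes h'_p,\qquad\text{where } h'_p=h'(B_p^{-1}\,\cdot\,,\cdot).$$
Therefore
$$\Theta(h_p)=p\,\omega_LI+\Theta(h_p').\tag{9}$$
Since $h'_p\to h'$ in $C^2$, the last term is uniformly bounded. By (2), uniformly on $X$,
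$$c_j(L^p\otimes E,h_p)=\binom rj p^j\omega_L^j+O(p^{j-1}).$$

Apply Theorem B with $F=L^p\otimes E$, $V=V_p$ and $\kappa=\omega_L$. We have $M=O(p^{q-1})$ and $\binom rq=\binom r{k-1}$, and $\|dd^c\phi\|$ is at most a constant times $\|\phi\|_{C^2}$. So there are $C_1$ and $p_0\ge3$ such that, for all $p>p_0$, all $k$ and all $\lambda>0$, with probability at least $1-3e^{-\lambda}$,
$$\Big|\Big\langle\frac1{p^q}[D_k(\mathbf s)]-\binom r{k-1}\omega_L^q,\ \phi\Big\rangle\Big|\le C_1\,\frac{1+\lambda}p\,\|\phi\|_{C^2}\quad\text{for all }\phi.\tag{10}$$

The set $D_k(\mathbf s)$ depends only on the image of $\mathbf s$ in $(\mathbb PV_p)^k$, and that image has law $\Upsilon_{p,k}$. Take $\lambda=\gamma\log p\geq 1$. Let $\mathcal E_{p,k}(\gamma)$ be the set where (10) fails, together with the null set where $\dim D_k(\mathbf s)>n-q$. Its measure is at most $3p^{-\gamma}$, and (1) holds outside it. We may take $C=\max(3,2C_1)$.

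Since $\sum_p p^{-\gamma}<\infty$, the Borel–Cantelli lemma gives the almost sure assertions. ∎

**Remark.** Integrating (10) in $\lambda$ shows that the expected error, in the norm dual to $C^2$, is $O(1/p)$. This order cannot be improved in general. For $E=L^{\oplus r}$ and $\phi=\omega_L^{n-q}$, Theorem B shows that the error is almost surely $\binom rq\big((1+1/p)^q-1\big)\int_X\omega_L^n$.

## 6. The expansion of the Chern forms

This section is not needed for Theorem A. As in [2], we start from the Bergman kernel expansion. The calculation is shorter because $b_0$ has been absorbed into $h'$, and because only $\det B_p$ contributes a correction to the first three coefficients.

Let $\Phi_p:X\to\mathbb G(r,V_p^*)$ be the Kodaira map, and let $\mathcal T$ be the tautological bundle with its induced metric. Put
$$\alpha_L=dd^c\log b_0,\qquad \widehat A_p=\bar\partial\big(B_p\nabla^{1,0}B_p^{-1}\big).$$
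Here $\nabla$ is the Chern connection on $\operatorname{End}E$, which is the same for $h^E$ and $h'$. The Bergman kernel of [2] is $P_p=p^nb_0B_p$. Hence $\widehat A_p=\bar\partial(P_p\nabla^{1,0}P_p^{-1})-\partial\bar\partial\log b_0\,I$, which is the definition used there.

Since $\Theta(h')=\Theta(h^E)+\alpha_LI$, identity (2) gives
$$\begin{aligned}c_1(E,h')&=c_1(E,h^E)+r\alpha_L,\\ c_2(E,h')&=c_2(E,h^E)+(r-1)\,c_1(E,h^E)\wedge\alpha_L+\tbinom r2\alpha_L^2.\end{aligned}$$
With these substitutions, the following is [2, Theorem 1.1].

**Theorem C.** *The form $\widehat A_p$ has an asymptotic expansion in negative powers of $p$. For large $p$,*
$$\Phi_p^*c(\mathcal T^*)=\sum_{j=0}^rc_{r-j}\Big(\frac i{2\pi}\big(R^E+\widehat A_p\big)\Big)\wedge(p\,\omega_L+\alpha_L+1)^j.\tag{11}$$
*For $0\le k\le r$ there are real $(k,k)$-forms $T_{k,\ell}$ such that, in every $C^m$ norm,*
$$\Phi_p^*c_k(\mathcal T^*)\sim\sum_{\ell\ge0}p^{k-\ell}\,T_{k,\ell}.$$
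*They are polynomials in $R^{TX}$, $R^L$, $R^E$, $d\omega$ and their covariant derivatives. Omitting terms with a negative power of $\omega_L$,*
$$T_{k,0}=\binom rk\omega_L^k,\qquad T_{k,1}=\binom{r-1}{k-1}\omega_L^{k-1}\wedge c_1(E,h'),$$
$$T_{k,2}=\binom{r-2}{k-2}\omega_L^{k-2}\wedge c_2(E,h')+\binom{r-1}{k-1}\omega_L^{k-1}\wedge dd^c\Big(\frac{r\,r_L^X}{8\pi}+\Lambda c_1(E,h')\Big).$$

As for the Bergman coefficients in [2], "polynomial" allows factors of the inverse of $R^L$. These already occur in $\alpha_L$.

*Proof.* The fibre of $\Phi_p^*\mathcal T$ at $x$ is the annihilator of $\ker\mathrm{ev}_x$. Its dual is $V_p/\ker\mathrm{ev}_x$ with the quotient metric. So $\Phi_p^*\mathcal T^*=(L^p\otimes E,h_p)$ as Hermitian holomorphic bundles.

If $H$ is the matrix of $h'$ in a holomorphic frame, then $h'_p$ has matrix $HB_p^{-1}$. Its connection form is
$$B_pH^{-1}\partial(HB_p^{-1})=H^{-1}\partial H+B_p\nabla^{1,0}B_p^{-1}.$$
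Applying $\bar\partial$ gives
$$\Theta(h'_p)=\Theta(h')+\frac i{2\pi}\widehat A_p=\alpha_LI+\frac i{2\pi}\big(R^E+\widehat A_p\big).$$
Inserting this in (9) and expanding $\det(I+\Theta(h_p))$ gives (11).

By (8), $B_p^{-1}$ has an expansion with leading term $I$. So $\widehat A_p$ has an expansion starting at order $p^{-1}$, and $c_j(E,h'_p)$ has one with leading term $c_j(E,h')$. By (2) and (9),
$$\Phi_p^*c_k(\mathcal T^*)=\sum_{j=0}^k\binom{r-j}{k-j}\,p^{k-j}\,\omega_L^{k-j}\wedge c_j(E,h_p').$$
This proves that the expansion exists. Its coefficients are real because Chern forms are real.

Only $j\le2$ contributes to the first three coefficients. Their values follow from $c_2(E,h'_p)=c_2(E,h')+O(p^{-1})$ and
$$c_1(E,h_p')=c_1(E,h')+dd^c\log\det B_p=c_1(E,h')+p^{-1}dd^c\operatorname{tr}\beta_1+O(p^{-2}),$$
since $\operatorname{tr}\beta_1=r\,r^X_L/8\pi+\Lambda c_1(E,h')$.

Finally, the construction expresses each $T_{k,\ell}$ as a universal polynomial in $\omega_L$, its inverse, the curvatures of $\omega_L$ and $h'$, and their covariant derivatives. To rewrite these in terms of the original data, let $\nabla^{TX}$ be the Levi-Civita connection of $\omega$, and let $g_L=\omega_L(\cdot,J\cdot)$. Both $d\log b_0$ and the difference of the two Levi-Civita connections are linear in $g_L^{-1}\nabla^{TX}g_L$, and $\nabla^{TX}J$ is linear in $d\omega$. Substituting gives the stated polynomial form. ∎
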